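# A singular covering number above 𝔡, by forgetting part of a generic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Theorem 7.2 of Shelah's *Long iterations for the continuum*. The covering number of the ideal $\mathrm{Null}_{\mathcal G}$ can be forced to be a prescribed cardinal, even one of countable cofinality, while $\mathfrak b=\mathfrak d$ is a prescribed smaller regular cardinal. Our forcing is c.c.c., and CH is not needed.

## Annotated content

§0 Introduction

§1 The ideal

[We compare $\mathrm{Null}_{\mathcal G}$ with two simpler kinds of null sets (1.4).]

§2 Hiding a row

[A second moment estimate on a finite probability space (2.2).]

§3 The auxiliary forcing and its c.c.c. part

[We define the forcing (3.1, 3.3), prove the c.c.c. (3.4) and compute $\mathfrak b$ and $\mathfrak d$ (3.5).]

§4 Fewer than $\mu$ sets do not cover

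§5 Some $\mu$ sets do cover

§6 The theorem

## §0 Introduction

Shelah [Sh707] introduced the ideal $\mathrm{Null}_{\mathcal G}$ of null sets whose rate of convergence is controlled by a ground model function. Sections 1–6 of that paper lead to Theorem 7.2, its only statement designated a theorem. Assuming CH and some cardinal arithmetic on $\theta<\mu<\lambda$, it gives a proper $\aleph_2$-c.c. forcing of size $\lambda$ which forces
$$\mathfrak b=\mathfrak d=\theta\quad\text{and}\quad\operatorname{cov}(\mathrm{Null}_{\mathcal G})=\mu .$$
The case $\operatorname{cf}(\mu)=\aleph_0$ is included. We prove this theorem in 6.1, from weaker assumptions.

The argument in [Sh707] starts from the model of [Sh592], where the covering number of the null ideal has countable cofinality. That model is built with finitely additive measures. On top of it come a new kind of mixed support iteration, Laver forcings with specially extended ultrafilters, and amalgamations of such iterations. The method of [Sh592] has since been systematized in [CMU24]. It uses finite support iterations, whose Cohen reals keep $\mathfrak d$ at least as large as the covering number. We know of no other proof of Theorem 7.2.

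None of this machinery is used here. In particular, the general iteration lemmas of [Sh707, §§1–3] are bypassed and are not reproved. We need only basic facts on Hechler forcing and measure algebras.

The idea is as follows. We generically choose *random variables*, each depending on finitely many coin tosses, together with $\theta$ Hechler reals. Then we toss the coins. The first step may collapse cardinals. So we keep the values of the variables and forget which variables produced them, and what remains is c.c.c. Since the coins are tossed last, both inequalities for the covering number become probability estimates. No preservation theorem is needed at limit stages.

Several ingredients are borrowed. The use of reals that are random over only part of the extension is from [Sh592] and [Sh707]. The sets $A(\varphi)$ below are small sets in the sense of Bartoszyński [Ba88]. Adding random reals after a scale is folklore. Related combinations of measure algebras with other forcings appear in Kamburelis [Ka89] and Brendle [Br]. The computation in 2.2 is the standard second moment bound for a planted set, akin to the leftover hash lemma [ILL89].

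We write $q\le p$ when $q$ is the stronger condition.

## §1 The ideal

**1.1 Hypothesis.** The cardinal $\theta$ is regular and uncountable, $\theta\le\mu\le\operatorname{cf}(\lambda)$, and $\lambda^{\aleph_0}=\lambda$. Fix $\gamma:\lambda\to\mu$ taking each value unboundedly often. Let $\mathcal G$ be the set of increasing $g\in\omega^\omega\cap V$ with $g(n)>n$ for all $n$.

**1.2 Definition** ([Sh707, 4.2, 4.3, 4.5]). For a tree $T\subseteq2^{<\omega}$ let $T[k]=\{x\in2^\omega:x{\restriction}k\in T\}$.

1) $T\in\mathbf T_g$ if for all $n\ge1$ and $\nu\in T\cap2^n$,
$$\mathrm{Leb}([\nu]\cap\lim T)\ge(1-1/n)\,\mathrm{Leb}([\nu]\cap T[g(n)]).$$

2) $\mathrm{Null}_{\mathcal G}$ is the $\sigma$-ideal generated by the sets
$$\Big\{x\in\bigcap_{l<t}\lim T^l:\ x\in\bigcap_{l<t}\lim T^l_k\text{ for only finitely many }k\Big\}.$$
Here $1\le t<\omega$, $g_l\in\mathcal G$, $T^l,T^l_k\in\mathbf T_{g_l}$, and $T^l_k$ converges to $T^l$ level by level. In an extension of $V$ the trees may be new, but $\mathcal G$ stays fixed.

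**1.3 Definition.** Work in $V$.

1) Let $w_0(n)=1$ and $w_{k+1}(n)=M^24^{nM}$, where $M=2^nw_k(n)$.

2) Partition $\omega$ into consecutive nonempty intervals $I_n$ such that $\Omega_n=2^{I_n}$ has at least $8^nw_n(n)$ elements. Let $\Sigma_n$ be the family of subsets of $\Omega_n$ of density at most $2^{-n}$.

3) Let $v_m=\prod_{n<m}|\Sigma_n|$ and $\delta_m=4^{-m}v_m^{-2}$.

The next two notions are used in any extension of $V$.

4) For $\varphi\in\prod_n\Sigma_n$ let $A(\varphi)=\{x\in2^\omega:\exists^\infty n\ \,x{\restriction}I_n\in\varphi(n)\}$.

5) A *$g$-test* is a sequence of sets $U_m\subseteq2^\omega$ such that $U_m$ depends only on the first $g(m)$ coordinates and $\mathrm{Leb}(U_m)\le\delta_m$.

**1.4 Claim.** 1) Each $A(\varphi)$ belongs to $\mathrm{Null}_{\mathcal G}$.

2) Each generator of $\mathrm{Null}_{\mathcal G}$ is contained in $\limsup_mU_m$ for some $g\in\mathcal G$ and some $g$-test $\langle U_m\rangle$.

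*Proof.* 1) Let $T_k$ be the tree of the closed set $\{x:\forall n>k\ \,x{\restriction}I_n\notin\varphi(n)\}$, and let $g(n)=\min I_{n+1}$. Above any node of $T_k$ of length $g(n)$, the relative measure of $\lim T_k$ is at least $1-2^{-n}$. So $T_k\in\mathbf T_g$. These trees increase to $2^{<\omega}$, and the generator they define is $A(\varphi)$.

2) Let $g_*=\max_lg_l$. Every tree $T$ involved satisfies $\mathrm{Leb}(T[g_*(n)]\setminus\lim T)\le1/n$. In $V$ choose increasing $n_m\ge t(m+1)/\delta_m$, and put $L_m=g_*(n_m)$. Choose $k_j\ge j$ such that $T^l_{k_j}[L_j]=T^l[L_j]$ for all $l<t$. Then
$$U_m=\bigcup_{j\le m,\ l<t}\big(T^l_{k_j}[L_m]\setminus T^l_{k_j}[L_{m+1}]\big)$$
defines a $g$-test for $g(m)=L_{m+1}$. Let $x$ be in the generator. For each large $j$ there is $l$ with $x\in T^l_{k_j}[L_j]\setminus\lim T^l_{k_j}$. Hence $x\in U_m$ for some $m\ge j$. $\square_{1.4}$

## §2 Hiding a row

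**2.1 Definition.** 1) A *bit* is an element of $\lambda\times\omega$, and *row* $\zeta$ is $\{\zeta\}\times\omega$. We write $\Pr$ for the coin tossing measure on $2^{\lambda\times\omega}$, $r$ for a point of this space, and $r_\zeta\in2^\omega$ for its $\zeta$-th row.

2) A *variable* is a function of $r$ depending on finitely many bits. It *avoids* a set of bits if it does not depend on them. It is *free* if it depends only on row $0$.

3) Given a finite set $E$ of bits and $\zeta<\lambda$, write $r=(a,c,b)$. Here $c$ consists of the bits of $E$ in row $\zeta$, $b$ of the bits of $E$ in higher rows, and $a$ of all other bits. A variable $S$ *hides row $\zeta$ in $E$* if
$$\Pr(c\in U_S\mid a)\le\sqrt{2\delta}$$
for every value of $a$, every $\delta>0$, and every family $\langle U_\sigma\rangle$, indexed by the values of $S$, such that $\Pr(c\in U_\sigma)\le\delta$ for all $\sigma$.

A variable that avoids the bits of $E$ in row $\zeta$ clearly hides row $\zeta$ in $E$.

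**2.2 Claim.** Let $k<n$, $M=2^nw_k(n)$ and $\tau=4^{-nM}/M$. Assume:

- (a) $K$ is a variable whose values are subsets of $\Omega_n$ of size at most $M$;
- (b) $B$ is a finite set of bits, and $\Pr(y\in K\mid\text{the bits outside }B)\le\tau$ for all $y\in\Omega_n$ and all values of those bits;
- (c) $E_0$ is a set of $2n|\Omega_n|$ bits, disjoint from $B$ and avoided by $K$.

Then there is a $\Sigma_n$-valued variable $S$, which is a function of $K$ and the bits in $E_0$, such that:

- (α) $\Pr(K\not\subseteq S)\le2^{1-n}$;
- (β) $S$ hides row $\zeta$ in $E$ whenever $B\cup E_0$ is contained in $E$ and lies above row $\zeta$.

*Proof.* Use $E_0$ to produce a set $R\subseteq\Omega_n$ containing each point independently with probability $4^{-n}$. Let $Y=R\cup K$ and $S=\pi(Y)$, where $\pi(Z)=Z$ for $Z\in\Sigma_n$ and $\pi(Z)=\emptyset$ otherwise. The expected density of $Y$ is at most $4^{-n}+M/|\Omega_n|\le2\cdot4^{-n}$. Markov's inequality gives (α).

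Fix the bits outside $B\cup E_0$. With respect to the law of $R$, the law of $Y$ then has density $D(Z)=\mathbb E[4^{n|K|}1_{K\subseteq Z}]$. An independent copy $K'$ of $K$ meets $K$ with probability at most $M\tau$, so
$$\mathbb E\,D(R)^2=\mathbb E\,4^{n|K\cap K'|}\le1+4^{nM}M\tau=2.$$
By Cauchy–Schwarz, for every family $\mathcal X$,
$$\Pr(Y\in\mathcal X\mid\text{the bits outside }B\cup E_0)\le\sqrt{2\Pr(R\in\mathcal X)}.$$
In (β), both $a$ and $c$ lie outside $B\cup E_0$. Apply the last inequality to $\mathcal X_c=\{Z:c\in U_{\pi(Z)}\}$. The average of $\Pr(R\in\mathcal X_c)$ over $c$ is at most $\delta$. Concavity of the square root gives (β). $\square_{2.2}$

## §3 The auxiliary forcing and its c.c.c. part

A *place* is a triple $(j,\beta,n)\in\theta\times\mu\times\omega$. It has *stage* $j$, *colour* $\beta$ and *level* $n$.

**3.1 Definition.** We define $\mathbb Q_i$ by recursion on $i\le\theta$.

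1) A condition is a tuple $p=(s,h,N,F,u,g)$ such that:

- (a) $s$ is a finite function on places of stage $<i$, and each $s(j,\beta,n)$ is a $\Sigma_n$-valued variable, called an *entry*;
- (b) $h$ is a finite partial function on $i$, and $h(j)=(\sigma,\dot f)$ consists of a *stem* $\sigma\in\omega^{<\omega}$ and a nice $\mathbb Q_j$-name $\dot f$ for a member of $\omega^\omega$;
- (c) $N<\omega$, $F$ is a finite set of bits, $u\subseteq\lambda$ is finite, and $g\in\mathcal G$.

We call $(N,F,u,g)$ the *promise* of $p$. The restriction $p{\restriction}j$ deletes the stages $\ge j$ from $s$ and $h$, and keeps the promise.

2) $q\le p$ if:

- (α) $s_q\supseteq s_p$, $N_q\ge N_p$, $F_q\supseteq F_p$, $u_q\supseteq u_p$ and $g_q\ge g_p$;
- (β) $\operatorname{dom}h_q\supseteq\operatorname{dom}h_p$, and for $j\in\operatorname{dom}h_p$, $q{\restriction}j$ forces that $h_q(j)$ extends $h_p(j)$ in Hechler forcing;
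- (γ) all entries of $s_q\setminus s_p$ avoid $F_p$;
- (δ) the non-free entries of $s_q\setminus s_p$ can be listed as $S_1,\dots,S_t$, with levels $N_p\le n_1<\dots<n_t<N_q$, and there are sets $E_l$ such that:
  - (i) $u_p\times g_p(n_l)\subseteq E_l\subseteq F_q$;
  - (ii) $S_l$ avoids $E_1\cup\dots\cup E_{l-1}$;
  - (iii) $S_l$ hides row $\zeta$ in $E_l$ for every $\zeta\in u_p$ such that $\gamma(\zeta)$ is not the colour of $S_l$.

The list of pairs $(S_l,E_l)$ is a *witness* for $q\le p$.

**3.2 Claim.** 1) The relation $\le$ is a preorder. For $j\le i$, restriction is a projection from $\mathbb Q_i$ to $\mathbb Q_j$.

2) Suppose $p,p'\in\mathbb Q_i$ have the same promise, $h_p=h_{p'}=\emptyset$ and $\operatorname{dom}s_p=\operatorname{dom}s_{p'}$. Then the cones below $p$ and $p'$ are isomorphic, after identifying equivalent conditions. The isomorphism replaces $s_p$ by $s_{p'}$, and keeps all other entries, all stems and all promises.

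*Proof.* 1) Argue by induction on $i$. Restriction preserves $\le$, by passing to a sublist of a witness. Transitivity follows by concatenating witnesses. If $q\le p{\restriction}j$ in $\mathbb Q_j$, let $p\wedge q$ have entries $s_p\cup s_q$, Hechler part $h_q\cup h_p{\restriction}[j,i)$, and the promise of $q$. Then $p\wedge q\le p$, by the same witness, and $(p\wedge q){\restriction}j=q$.

2) Clauses (γ) and (δ) mention only the new entries and the promises. So the replacement works by induction on $i$, with the names $\dot f$ at stage $j$ transported by the isomorphism already defined for $\mathbb Q_j$. $\square_{3.2}$

**3.3 Definition.** Let $G$ be $\mathbb Q_\theta$-generic, with projections $G_i$. By density, $G$ gives an entry $S_t$ at each place $t$. For each $j<\theta$, the union $d_j$ of the stems at $j$ dominates $\omega^\omega\cap V[G_j]$. Let $r\in2^{\lambda\times\omega}$ be generic over $V[G]$ for the measure algebra $\mathbb B$ of $V[G]$. Put
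$$z=\big(\langle r_\zeta:0<\zeta<\lambda\rangle,\ \langle d_j:j<\theta\rangle,\ \langle S_t(r):t\text{ a place}\rangle\big).$$
Thus $z$ omits row $0$, and records only the values of the entries. We regard $z$ as a point in a product of $\lambda$ countable discrete spaces. In $V[G]$ we also regard it as a measurable function of $r$.

In the completion of $\mathbb Q_\theta*\dot{\mathbb B}$, let $\mathbb P$ be the set of Boolean values $[\![z\in X]\!]$, where $X$ is a Borel set, coded in $V$, depending on countably many coordinates. It is a subalgebra closed under countable suprema.

**3.4 Claim.** $\mathbb P$ satisfies the c.c.c.

*Proof.* Suppose the values $[\![z\in X_\alpha]\!]$, for $\alpha<\omega_1$, are nonzero and pairwise disjoint. Choose $p_\alpha\in\mathbb Q_\theta$ and a rational $\varepsilon_\alpha>0$ with $p_\alpha\Vdash\Pr(z\in X_\alpha)>\varepsilon_\alpha$. Let
$$D_\alpha=\operatorname{dom}s_{p_\alpha},\qquad c_\alpha=\prod_{(j,\beta,n)\in D_\alpha}2^{-|\Omega_n|}.$$
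After thinning out, $c_\alpha\varepsilon_\alpha>1/k$ for a fixed integer $k$. By the $\Delta$-system lemma we may also assume that any two $p_\alpha$ have the same stem wherever both have one. From now on $\alpha<k$, and $D=\bigcup_{\alpha<k}D_\alpha$.

For each $t\in D$, of level $n$, choose a block $H_t$ of $|\Omega_n|$ bits in row $0$. Take the blocks pairwise disjoint, disjoint from each $F_{p_\alpha}$, and avoided by all entries of these $k$ conditions. Let $R_t$ be a function of the bits in $H_t$ with range $\Sigma_n$.

Extend each $p_\alpha$ by the free entries $R_t$ for $t\in D\setminus D_\alpha$. Then raise the $k$ promises to a common one, whose $F$ contains all the blocks. Use 3.2(2) to replace the entries of each resulting condition by $\langle R_t:t\in D\rangle$. The $k$ images have the same entries and promise, and their stems agree. So they have a common extension, obtained by taking maxima of the names $\dot f$.

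Let $G$ be generic and contain this extension. Pulling $G$ back gives generics $G^\alpha\ni p_\alpha$ with $V[G^\alpha]=V[G]$. They have the same $d_j$ as $G$, and the same entries outside $D$. Let $z$ and $z^\alpha$ be the functions of $r$ given by $G$ and $G^\alpha$.

The entries outside $D$ avoid all the blocks, and row $0$ is omitted from $z^\alpha$. Hence $z^\alpha$ does not depend on the blocks $H_t$ with $t\in D_\alpha$. Given all other bits, with probability at least $c_\alpha$ we have $R_t(r)=s_{p_\alpha}(t)(r)$ for every $t\in D_\alpha$. In that event $z=z^\alpha$. So in $V[G]$,
$$\Pr(z\in X_\alpha)\ge c_\alpha\Pr(z^\alpha\in X_\alpha)>1/k\qquad(\alpha<k).$$
But these $k$ events are almost surely disjoint, a contradiction. $\square_{3.4}$

**3.5 Conclusion.** $\mathbb P$ is a complete subalgebra of cardinality $\lambda$. In its extension $W=V[z]$:

- (a) every real is $f(z{\restriction}J)$, for a set $J$ of coordinates that is countable in $V$ and a Borel function $f$ coded in $V$;
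- (b) $\mathfrak b=\mathfrak d=\theta$.

*Proof.* A c.c.c. subalgebra closed under countable suprema is complete. There are $\lambda^{\aleph_0}=\lambda$ codes for sets $X$, and the bits of $r$ give $\lambda$ distinct Boolean values. For (a), choose a set $X$ for each bit of a name for the real.

By (a), every real of $W$ lies in $V[G_i][r]$ for some $i<\theta$. This is a measure algebra extension of $V[G_i]$, so it is $\omega^\omega$-bounding. Thus each member of $\omega^\omega\cap W$ is dominated by $d_j$ for all large $j<\theta$. The sequence of the $d_j$ is in $W$, where $\theta$ is regular, so (b) follows. $\square_{3.5}$

## §4 Fewer than μ sets do not cover

**4.1 Claim.** Let $f,J$ be as in 3.5(a), let $g\in\mathcal G$, and suppose $f(z{\restriction}J)=\langle U_m\rangle$ is a $g$-test. Assume that $0<\xi<\lambda$, that all bits of $r$ in $J$ lie in rows below $\xi$, and that no place in $J$ has colour $\gamma(\xi)$. Then $r_\xi\notin\limsup_mU_m$.

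*Proof.* We may assume that all values of $f$ are $g$-tests. Work in $V[G]$, where the $d_j$ are constants. Take $p\in G$ with $\xi\in u_p$ and $g_p\ge g$. Call an entry *new* if it is neither free nor in $s_p$. Any two new entries occur in a common extension of $p$, so they have distinct levels.

Fix $m$. The entries of $s_p$ and the new entries of level $<m$ jointly take at most $Cv_m$ values, where $C$ depends only on $p$. For each such value $e$, let $U^e_m$ be computed like $U_m$, but with the constant $e$ substituted for these entries. We show that
$$\Pr(r_\xi\in U^e_m)\le\sqrt{2\delta_m}.\tag{$*$}$$

Free entries depend only on row $0$. So $U^e_m$ is a function of the rows below $\xi$ and of the new entries in $J$ of level $\ge m$. If there are no such entries, $(*)$ follows by independence.

Otherwise let $S$ be the one of least level $n\ge m$. Take $q\in G$ below $p$ containing $S$, and let $E$ be the set paired with $S$ in a witness for $q\le p$. Every new entry of level $>n$ avoids $E$. For entries of $q$ this is clause (δ)(ii). For the others it is clause (γ), since $E\subseteq F_q$.

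Write $r=(a,c,b)$ as in 2.1(3), for $E$ and $\xi$. We have shown that $U^e_m$ is a function of $a$ and $S$. Since $\{\xi\}\times g(m)\subseteq E$, the bits $c$ include $r_\xi{\restriction}g(m)$. The colour of $S$ is not $\gamma(\xi)$, so $S$ hides row $\xi$ in $E$. Integrating over $a$ gives $(*)$.

Summing over $e$,
$$\Pr(r_\xi\in U_m)\le Cv_m\sqrt{2\delta_m}=\sqrt2\,C\,2^{-m}.$$
As $r$ is random over $V[G]$, the Borel–Cantelli lemma finishes the proof. $\square_{4.1}$

**4.2 Conclusion.** In $W$, $\operatorname{cov}(\mathrm{Null}_{\mathcal G})\ge\mu$.

*Proof.* By 1.4(2), it suffices to find a real avoiding the limsup of each of fewer than $\mu$ given tests. Represent each test as in 3.5(a). The union of the sets $J$ has size less than $\mu$. So it omits some colour $\beta$, and its rows are bounded in $\lambda$. Choose $\xi>0$ above these rows with $\gamma(\xi)=\beta$. By 4.1, $r_\xi$ is as required. $\square_{4.2}$

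## §5 Some μ sets do cover

For $i<\theta$ and $\beta<\mu$ let $A_{i,\beta}=A(\langle S_{(i,\beta,n)}(r):n<\omega\rangle)$. This family belongs to $W$.

**5.1 Claim.** In $W$, the sets $A_{i,\beta}$ cover $2^\omega$.

*Proof.* Let $x$ be a $\mathbb P$-name for a real outside all these sets if there is one, and for a symbol $*$ otherwise. The statement "$x{\restriction}I_n\in K$" counts as false when $x=*$. As in 3.5(a), $x$ is given by a Borel function of coordinates of $z$, whose stages are below some $i<\theta$. So $x$ is a measurable function of $r$ coded in $V[G_i]$. Suppose toward a contradiction that some condition of $\mathbb Q_i$ forces $\Pr(x\ne*)>0$.

*Step 1: the least number of rows needed to guess $x$.* For $p\in\mathbb Q_i$, $n\ge N_p$ and a finite set $E$ of bits, let $p[n,E]$ be $p$ with $N_p$ replaced by $n+1$ and $F_p$ by $F_p\cup E$. For $\xi\le\lambda$, $k<\omega$ and rational $\varepsilon>0$, say that $p$ *guesses* $(\xi,k,\varepsilon)$ if there are $n,E,q,K$ such that:

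- (a) $n\ge N_p+|F_p|$, $E\supseteq u_p\times g_p(n)$ is finite, and $q\le p[n,E]$ in $\mathbb Q_i$;
- (b) $K$ is a variable whose values are subsets of $\Omega_n$ of size at most $w_k(n)$;
- (c) $K$ avoids the bits of $E$ in rows $\ge\xi$;
- (d) $q\Vdash\Pr(x{\restriction}I_n\in K)>\varepsilon$.

Any $p$ forcing $\Pr(x\ne*)>\varepsilon$ guesses $(\lambda,0,\varepsilon)$. Indeed, (c) is then vacuous, and $q$ need only decide a variable that approximates $x{\restriction}I_n$ well enough in probability.

Hence there is a least $\xi\le\lambda$ such that, for some $k$, $\varepsilon$ and $p_0\in\mathbb Q_i$, the conditions guessing $(\xi,k,\varepsilon)$ are dense below $p_0$. Fix these objects. Let $\beta=\gamma(\xi-1)$ if $\xi$ is a successor, and $\beta=0$ otherwise. We show that in $\mathbb Q_\theta$,
$$p_0\Vdash\exists^\infty n\ \ \Pr\big(x{\restriction}I_n\in S_{(i,\beta,n)}\big)>\varepsilon/4.\tag{$**$}$$
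Then $p_0$ forces $\Pr(x\in A_{i,\beta})\ge\varepsilon/4$, contrary to the choice of $x$.

So let $p_1\le p_0$ in $\mathbb Q_\theta$. We may raise $N_{p_1}$ as much as we like. Assume that it exceeds $k$ and all levels in $\operatorname{dom}s_{p_1}$, and that $2^{1-N_{p_1}}<\varepsilon/4$. It suffices to extend $p_1$ so as to force the inequality in $(**)$ for one $n\ge N_{p_1}$.

*Step 2: the new entry.* First suppose $\xi>0$. By the choice of $\beta$ there is $\eta<\xi$ such that
$$\zeta\in u_{p_1},\quad\zeta<\xi,\quad\gamma(\zeta)\ne\beta\quad\Longrightarrow\quad\zeta<\eta .$$
By the minimality of $\xi$, the conditions guessing $(\eta,k+1,\varepsilon/2)$ are not dense below $p_1{\restriction}i$. So some $p\le p_1{\restriction}i$ guesses $(\xi,k,\varepsilon)$, say by $n,E,q,K$, but does not guess $(\eta,k+1,\varepsilon/2)$. Let $M,\tau$ be as in 2.2, and let $B$ be the part of $E$ in rows $\ge\eta$.

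Let $K^+(r)$ be the union of the sets $K(r')$, over all $r'$ agreeing with $r$ outside $F_p$. Then $|K^+|\le2^{|F_p|}w_k(n)\le M$. Define the variable
$$L=\{y\in\Omega_n:\Pr(y\in K^+\mid\text{the bits outside }B)>\tau\}.$$
It avoids $B$, and $|L|\le M/\tau=w_{k+1}(n)$. Since $p$ does not guess $(\eta,k+1,\varepsilon/2)$, no extension of $q$ forces $\Pr(x{\restriction}I_n\in L)>\varepsilon/2$. Therefore
$$q\Vdash\Pr(x{\restriction}I_n\in K^+\setminus L)>\varepsilon/2 .$$
Both $K^+$ and $L$ avoid $F_p$, and both avoid the bits of $E$ in rows $\ge\xi$.

Choose a set $E_0$ of $2n|\Omega_n|$ bits in a row above all rows of $u_{p_1}$. Take it disjoint from $F_q$, and avoided by $K^+\setminus L$ and by all entries of $q$. Apply 2.2 to $K^+\setminus L$, $B$ and $E_0$. The resulting variable $S$ satisfies:

- (A) $S$ is $\Sigma_n$-valued and avoids $F_p$;
- (B) $q\Vdash\Pr(x{\restriction}I_n\in S)>\varepsilon/4$;
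- (C) $S$ hides row $\zeta$ in $E\cup E_0$ whenever $\zeta\in u_{p_1}$ and $\gamma(\zeta)\ne\beta$.

To check (C), note that if $\zeta\ge\xi$, then $S$ avoids the bits of $E\cup E_0$ in row $\zeta$. If $\zeta<\xi$, then $\zeta<\eta$, and 2.2(β) applies.

If $\xi=0$, take any $p\le p_1{\restriction}i$ guessing $(0,k,\varepsilon)$, by $n,E,q,K$. Put $S=K^+$ and $E_0=\emptyset$. Then $S$ avoids all of $E$ and has density at most $4^{-n}$, so (A)–(C) hold again.

*Step 3: inserting the entry.* Let $p^+$ be $p_1\wedge q$ with the entry $S$ added at $(i,\beta,n)$, and with $E_0$ added to $F$. The restriction $p^+{\restriction}i$ does not contain $S$. It is just $q$ with a larger $F$, so it extends $q$. By (B), $p^+$ forces the desired inequality.

It remains to check that $p^+\le p_1$. Clauses (α)–(γ) of 3.1(2) follow from $q\le p\le p_1{\restriction}i$ and (A). For (δ), concatenate:

1. a witness for $p\le p_1{\restriction}i$;
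2. the pair $(S,E\cup E_0)$, omitted if $S$ is free;
3. a witness for $q\le p[n,E]$.

The levels increase, since those in the first part are below $N_p\le n$ and those in the third are above $n$. They all lie in $[N_{p_1},N_q)$.

The sets of the first part lie in $F_p$, which $S$ avoids. The entries of the third part avoid $F_p\cup E$, and they avoid $E_0$ by its choice. This gives (ii).

For the middle pair, (i) and (iii) follow from (a) and (C). For the other pairs they are inherited, as the promise of $p$ is at least that of $p_1$. So $p^+\le p_1$, and $(**)$ is proved. $\square_{5.1}$

## §6 The theorem

**6.1 Theorem.** Assume that $\theta$ is regular and uncountable, $\theta\le\mu\le\operatorname{cf}(\lambda)$, $\lambda^{\aleph_0}=\lambda$, and $\mathcal G$ is as in 1.1. Then for some forcing notion $\mathbb P$:

- (α) $\mathbb P$ is c.c.c., hence proper and $\aleph_2$-c.c., and has cardinality $\lambda$;
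- (β) $\mathbb P$ forces $\operatorname{cov}(\mathrm{Null}_{\mathcal G})=\mu$;
- (γ) $\mathbb P$ forces $\mathfrak b=\mathfrak d=\theta$.

*Proof.* Clauses (α) and (γ) are 3.4 and 3.5. The covering number is at least $\mu$ by 4.2. It is at most $\theta\cdot\mu=\mu$ by 5.1 and 1.4(1). $\square_{6.1}$

**6.2 Remark.** This contains [Sh707, Theorem 7.2]. The assumptions there include $2^{\aleph_0}<\kappa\le\theta=\operatorname{cf}(\theta)<\mu<\lambda=\lambda^{<\mu}$. They give $\lambda^{\aleph_0}=\lambda$, and $\operatorname{cf}(\lambda)\ge\mu$ by König's theorem. We have not used the other assumptions: CH, $2^\kappa=\lambda$, and that $\mu$ is a limit cardinal with $|\alpha|^{\aleph_0}<\mu$ for all $\alpha<\mu$.

**6.3 Discussion.** 1) When $\operatorname{cf}(\mu)=\aleph_0$, the covering sets have to be renewed after each dominating real, by a patching argument of the kind used in [Ba88]. Suppose an inner model contains an increasing sequence of families $\Phi_k$ of sets $A(\varphi)$, together with reals $x_k\notin\bigcup\Phi_k$. Let $d$ be increasing and dominate that model. The real which follows $x_k$ on the blocks $I_n$ with $d(k)\le n<d(k+1)$ then avoids every set in every $\Phi_k$.

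In [Sh707] the upper bound is indicated in one sentence, by reference to the bound in the first iterand. In view of this argument, we do not see how to complete that indication when $\operatorname{cf}(\mu)=\aleph_0$. Claim 5.1 proves the bound directly.

2) The restriction to $\mathcal G$ is used in 4.1, where $g$ must be put into a promise. We make no claim that the covering number of the full null ideal is $\mu$.

## Glossary

- 1.2, 1.3: $\mathrm{Null}_{\mathcal G}$, $w_k$, $\Omega_n$, $\Sigma_n$, $A(\varphi)$, $g$-test.
- 2.1: bit, row, variable, avoids, free, hides.
- §3: place, entry, promise, witness, $\mathbb Q_i$, $p\wedge q$, $z$, $\mathbb P$, $W$.
- 5.1: $p[n,E]$, guesses.
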